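\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\BO}{\mathsf{BO}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\Mal}{\mathsf{Mal}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}

\title{From One Row Identity to Decidability\\
in Complex-Weighted Counting CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

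\begin{document}
\maketitle

\begin{abstract}
Cai and Chen classified counting CSPs with algebraic complex weights by
three conditions on an infinite family of generated functions. Liu and
Meng recently proved that this criterion is decidable, and that its first
condition, Block Orthogonality, implies the other two. We give a short,
elementary and self-contained proof of their theorem and of its extension
to $\#\mathrm{CSP}^d$.

We show that Block Orthogonality holds exactly when any two linearly
independent rows $\bu,\bv$ of any generated function satisfy
$\sum_z u_z^{N-1}v_z=0$, for an integer $N$ computed from the input. By
inclusion--exclusion, a smallest instance violating this identity has
explicitly bounded size, so it is enough to inspect the small instances.
A sum of the same form expresses row equivalence as a support, and the
other two conditions follow. The proof needs no algebraic certificates,
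no isomorphism theorem and no Skolem--Mahler--Lech theorem.
\end{abstract}

\section{Introduction}

A finite set $\cF$ of functions on a domain $D=\{0,\ldots,q-1\}$, $q\ge1$,
defines the problem $\#\mathrm{CSP}(\cF)$ of summing a given product of
these functions over all assignments to its variables. For algebraic
complex weights, Cai and Chen~\cite{CC} proved that this problem is in
polynomial time if $\cF$ satisfies a criterion $\CC(\cF)$, and is
$\#\mathrm P$-hard if it does not. The criterion is the conjunction of
the Block Orthogonality condition $\BO(\cF)$, the Type Partition condition
$\TP(\cF)$ and the Mal'tsev polymorphism condition $\Mal(\cF)$.

Each of these conditions concerns all the functions that instances of any
size can generate. Cai and Chen asked whether the criterion can
nevertheless be decided, and Liu and Meng~\cite{LM} answered as follows.
Our purpose is to give a simpler proof of their result.

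\begin{theorem}[Uniform decidability]\label{thm:main}
For every $q\ge1$ and every finite set $\cF$ of algebraic complex-valued
functions on $D$,
\[
  \CC(\cF)\quad\Longleftrightarrow\quad\BO(\cF).
\]
A single deterministic algorithm, with $q$ and the exact values of $\cF$
as input, always terminates and determines whether $\CC(\cF)$ holds.
\end{theorem}

Lin~\cite{Lin} proved an analogous dichotomy for instances in which the
number of occurrences of each variable is divisible by $d$. Let
$\CC^d(\cF)$ and $\BO^d(\cF)$ be the conditions obtained by admitting only
such instances. Our proof covers this extension, also due to Liu and Meng,
after a change to one step.

\begin{corollary}[Uniform decidability for $\#\mathrm{CSP}^d$]
\label{cor:degree}
For every $d\ge1$, the conditions $\CC^d(\cF)$ and $\BO^d(\cF)$ are
equivalent, and they are decidable from $d$, $q$ and $\cF$.
\end{corollary}

\paragraph{From purified blocks to one identity.}
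Liu and Meng describe the Block Orthogonality of a single function by a
large disjunction of polynomial systems, which they call certificates. We
describe it for the whole generated family at once, and this is easier
because the family is closed under powers. Let $N\ge1$ be a multiple of
the order of every root of unity in the field generated by the weights.
Then $\BO(\cF)$ is equivalent to the identity
\begin{equation}\label{eq:identity}
  (u_av_b-u_bv_a)\sum_{z\in D}u_z^{N-1}v_z=0\qquad(a,b\in D)
\end{equation}
for all pairs of rows $\bu,\bv$ of all generated functions. Applied to the
powers of a function, the identity recovers both the support conditions
and the blocks.

\paragraph{From arbitrary instances to small ones.}
To test their identities, Liu and Meng use the linear independence of
characters and a pinned extension of Young's isomorphism
theorem~\cite{Young}. We bound a smallest counterexample directly. The
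left side of~\eqref{eq:identity} is a sum over assignments with values in
$D^{N+2}$. If more than $q^{N+2}$ variables are summed out, every such
assignment gives two of them the same value. Inclusion--exclusion then
expresses the sum through smaller instances. A constraint that is repeated
too often is handled by a polynomial vanishing on its values.

\paragraph{From the identity to a common operation.}
For a suitable multiple $m$ of $N$, the sum $\sum_z u_z^{m-1}v_z$ is
nonzero precisely when the two rows are nonzero and dependent. The
exponent comes from the pigeonhole principle. This one construction shows
that row-equivalence relations and projections of supports are again
supports. It replaces the bound on row phases and both applications of the
Skolem--Mahler--Lech theorem in~\cite{LM}. An extremal choice then gives
the Mal'tsev operation.

\paragraph{Relation to earlier work.}
The closest work is~\cite{LM}. From it we take the reading of purified
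magnitudes in terms of roots of unity, the bound $q^2+1$ on the arity, and
the plan of the structural part: realize row equivalence as a support,
impose the Mal'tsev identities one value at a time, and deduce Type
Partition. The exchange step in Lemma~\ref{lem:maltsev} is theirs. All of
these are proved below, and no result of~\cite{LM} is assumed.

Cai and Chen observed that sums such as the one in~\eqref{eq:identity}
vanish on block-orthogonal pure rows~\cite[Lemma~5 of the arXiv
version]{CC}. The converse for the generated family is what we add. Dyer
and Richerby~\cite{DR} and Cai, Chen and Lu~\cite{CCL} decided the
unweighted and nonnegative criteria by evaluating a polynomial identity
over a power of the domain and reducing it to a question about
automorphisms. We use the first of these two steps. Inclusion--exclusion
over identifications of variables goes back to Lov\'asz~\cite{Lovasz}, and
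relations of the kind we use appear in Schrijver's characterization of
spin models~\cite{Schrijver}. Cai and Govorov~\cite{CG} obtained explicit
finite families of test graphs for weighted homomorphisms by Vandermonde
arguments. Treating the set of polymorphisms as a definable relation is
classical; see~\cite{Geiger,DR}. Like the procedure of~\cite{LM}, ours is
an exhaustive search, and we make no claim of efficiency.

\paragraph{Organization.}
Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:identity}
derives the identity, and Section~\ref{sec:small} decides it.
Section~\ref{sec:structure} obtains the remaining two conditions and
completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:degree}
proves Corollary~\ref{cor:degree}.

\section{Generated functions and tractability conditions}
\label{sec:defs}

The definitions are those of~\cite{CC}, in the notation of~\cite{LM}. We
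put $[n]=\{1,\ldots,n\}$. All functions have positive arity. The input
values are given in a standard exact representation, so their degrees,
arithmetic operations and equality tests are computable~\cite{Cohen}.

An \emph{instance} $I$ consists of an ordered set $V(I)$ of $n\ge1$
variables and a finite multiset of constraints. A constraint applies some
$f\in\cF$ to a tuple of variables, with repetitions allowed. A variable
need not occur in any constraint. For $\ba\in D^n$, let $F_I(\ba)$ be the
product of the values of the constraints under $\ba$. For $k\in[n]$ put
\[
  F_I^{[k]}(\ba)=\sum_{\bb\in D^{n-k}}F_I(\ba,\bb)\qquad(\ba\in D^k).
\]
The first $k$ variables are \emph{retained} and the others are
\emph{hidden}. The functions $F_I^{[k]}$ are called \emph{generated}, and
$W_\cF$ is the set of all of them.

\begin{lemma}\label{lem:closure}
The set $W_\cF$ contains the constant function $1$ of every arity. It is
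closed under pointwise products, under summing out the last variable of a
function of arity at least two, and under \emph{substitution}: if
$F\in W_\cF$ has arity $r$ and $\tau:[r]\to[k]$ is any map, then the
function $\ba\mapsto F(a_{\tau(1)},\ldots,a_{\tau(r)})$ on $D^k$ lies in
$W_\cF$.
\end{lemma}

\begin{proof}
For the constant, use no constraints and no hidden variables. For a
product, let two instances share their retained variables and nothing
else. For a sum, hide the last retained variable. For a substitution,
take $k$ new retained variables and replace the $i$th old one by the
$\tau(i)$th new one.
\end{proof}

Let $F$ have arity $r\ge2$. Its \emph{rows} are the vectors
$F(\bx,*)=(F(\bx,z))_{z\in D}$ with $\bx\in D^{r-1}$. The support of a
row is the set of positions where it is nonzero. We call $F$
\emph{block-orthogonal} if any two rows $\bu,\bv$ with intersecting
supports satisfy both of the following.
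\begin{itemize}
\item The vectors $(|u_z|)_z$ and $(|v_z|)_z$ are proportional.
\item Either $\bu,\bv$ are linearly dependent, or
$\sum_{z\in B}\overline{u_z}\,v_z=0$ for each level set $B$ of
$z\mapsto|u_z|$ in the common support.
\end{itemize}

A \emph{generating set} for a finite tuple of functions is a list
$g_1,\ldots,g_t$ of nonzero elements of the field generated by their
values, with two properties. No product $\prod_i g_i^{e_i}$ with
$(e_i)\in\mathbb Z^t\setminus\{0\}$ is a root of unity, and each nonzero
value has the form $\xi\prod_i g_i^{e_i}$ with $\xi$ a root of unity and
$e_i\in\mathbb Z$. Such a list exists because a finitely generated abelian
group is free modulo its torsion. To \emph{purify} the tuple, replace each
value $\xi\prod_i g_i^{e_i}$ by $\xi\prod_i p_i^{e_i}$, where $p_i$ is the
$i$th prime, and keep the zeros. Then clear denominators by multiplying
each function by a positive integer.

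The support of $F$ is the relation $\Phi_F=\{\ba:F(\ba)\ne0\}$. For
$r\ge2$, linear dependence divides the indices of the nonzero rows into
classes $S_1,\ldots,S_s$. The \emph{row-equivalence relation} is
$\Omega_F=\bigcup_j S_j\times S_j\subseteq D^{2(r-1)}$. The \emph{type} of
$\bal\in D^\ell$, for $0\le\ell<r$, is the set of $j$ such that $\bal$ is
a prefix of a member of $S_j$. An operation $\varphi:D^3\to D$
\emph{preserves} a relation $R$ if $\varphi(\bu,\bv,\bw)\in R$ for all
$\bu,\bv,\bw\in R$, where $\varphi$ acts coordinatewise. It is
\emph{Mal'tsev} if $\varphi(x,x,y)=y$ and $\varphi(x,y,y)=x$ for all
$x,y\in D$.

\begin{definition}
The criterion $\CC(\cF)$ is the conjunction of the following conditions.
\begin{itemize}
\item $\BO(\cF)$: when any finite tuple of distinct generated functions is
purified, its members of arity at least two become block-orthogonal.
\item $\TP(\cF)$: for each generated function of arity at least two, the
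types of two prefixes of equal length coincide or are disjoint.
\item $\Mal(\cF)$: some Mal'tsev operation preserves all the relations
$\Phi_F$ and $\Omega_F$ with $F\in W_\cF$.
\end{itemize}
\end{definition}

\section{From Block Orthogonality to one identity}
\label{sec:identity}

Let $K$ be the number field generated by the values of $\cF$. Every
generated function takes its values in $K$. Fix a positive integer $N$
such that $\xi^N=1$ for every root of unity $\xi\in K$. Then $N\ge2$,
since $-1\in K$, and for $a,b\in K^\times$,
\begin{equation}\label{eq:torsion}
  a/b\text{ is a root of unity}\quad\Longleftrightarrow\quad a^N=b^N.
\end{equation}
Such an $N$ is computable. If $\delta$ is the product of the degrees of
the input values, then $[K:\mathbb Q]\le\delta$. A root of unity of order
$n$ has degree at least $\sqrt{n/2}$, so $N=(2\delta^2)!$ will do.

\subsection{Removing purification}

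We begin by stating the purified condition in terms of the original
values. In particular, it depends neither on the generating set nor on the
rest of the tuple.

\begin{lemma}\label{lem:pure}
Let $F$ be a $K$-valued function of arity at least two, and let $F'$ be
its image when some tuple containing it is purified. Then $F'$ is
block-orthogonal if and only if any two linearly independent rows
$\bu,\bv$ of $F$ with intersecting supports satisfy:
\begin{itemize}
\item[$(*)$] The rows have the same support $S$, the ratios
$\rho_z=v_z/u_z$ with $z\in S$ all have the same $N$th power, and
$\sum_{z\in B}\rho_z=0$ for each level set $B$ of $z\mapsto u_z^N$ in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be the group of all numbers $\xi\prod_i g_i^{e_i}$ with $\xi$ a
root of unity. This representation is unique, so
$\kappa(\xi\prod_i g_i^{e_i})=\xi\prod_i p_i^{e_i}$ defines a homomorphism
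on $G$. It fixes the roots of unity and, by unique factorization, sends no
other element to the unit circle. Hence, by~\eqref{eq:torsion}, for
$a,b\in G\cap K$,
\begin{equation}\label{eq:kappa}
  |\kappa(a)|=|\kappa(b)|\iff a^N=b^N,
  \qquad\text{and in that case}\quad \kappa(a)/a=\kappa(b)/b.
\end{equation}
Put $\kappa(0)=0$. A positive scalar does not affect block-orthogonality,
so we may assume $F'=\kappa\circ F$.

Let $\bu,\bv$ be rows of $F$ with intersecting supports, and let
$\bu',\bv'$ be their images, which have the same respective supports. If
the two supports differ, then $\bu,\bv$ are independent and fail $(*)$,
and the magnitudes of $\bu',\bv'$ are not proportional. So suppose both
supports equal $S$. Then $v'_z=\kappa(\rho_z)u'_z$ on $S$.
By~\eqref{eq:kappa}, the magnitudes of $\bu',\bv'$ are proportional
exactly when $\rho_z^N$ is constant. If it is not constant, then $\bu,\bv$
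are again independent and fail $(*)$.

If it is constant, then~\eqref{eq:kappa} gives $v'_z=c\rho_zu'_z$ for some
$c\ne0$ independent of $z$. Thus $\bu',\bv'$ are dependent exactly when
$\bu,\bv$ are. Also by~\eqref{eq:kappa}, the functions $|u'_z|$ and
$u_z^N$ have the same level sets in $S$. On such a set $B$, the sum
$\sum_{z\in B}\overline{u'_z}\,v'_z=c\sum_{z\in B}|u'_z|^2\rho_z$ is a
nonzero multiple of $\sum_{z\in B}\rho_z$.
\end{proof}

\subsection{The row identity}

Our only tool against cancellation is the following case of Dirichlet's
approximation theorem.

\begin{lemma}\label{lem:positive}
For any nonzero complex numbers $a_1,\ldots,a_t$, there is an integer
$m\ge1$ such that every $a_i^m$ has positive real part.
\end{lemma}

\begin{proof}
Divide the nonzero complex numbers into four half-open quadrants. By the
pigeonhole principle, there are exponents $m_1<m_2$ such that, for each
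$i$, the numbers $a_i^{m_1}$ and $a_i^{m_2}$ lie in the same quadrant.
Take $m=m_2-m_1$.
\end{proof}

For $\bu,\bv\in K^D$ and $m\ge2$, write
\[
  \langle\bu,\bv\rangle_m=\sum_{z\in D}u_z^{m-1}v_z,
\]
and let $\bu^k$ denote the entrywise $k$th power of $\bu$.

\begin{theorem}[Row identity]\label{thm:row}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\BO(\cF)$ holds.
\item[(ii)] Any two linearly independent rows $\bu,\bv$ of any generated
function satisfy $\langle\bu,\bv\rangle_m=0$ for all positive multiples
$m$ of $N$.
\item[(iii)] Any two such rows satisfy $\langle\bu,\bv\rangle_N=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). If $\bu,\bv$ have disjoint supports, each term of
$\langle\bu,\bv\rangle_m$ is zero. Otherwise $(*)$ holds by
Lemma~\ref{lem:pure}. Then
$\langle\bu,\bv\rangle_m=\sum_{z\in S}u_z^m\rho_z=0$, because $u_z^m$ is
constant on each level set of $u_z^N$. This proves (ii), and (ii)
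contains (iii).

Assume (iii), and let $\bu,\bv$ be independent rows of $F\in W_\cF$ with
intersecting supports. By Lemma~\ref{lem:pure}, it suffices to prove
$(*)$. For each $k\ge1$, the vectors $\bu^k,\bv^k$ are rows of the
generated function $F^k$, and
\[
  \langle\bu^k,\bv^k\rangle_N=\sum_{z\in D}(u_z^{N-1}v_z)^k.
\]
At least one term is nonzero, so by Lemma~\ref{lem:positive} the sum is
nonzero for some $k$. For this $k$, the nonzero rows $\bu^k,\bv^k$ are
dependent by (iii). Hence $\bu,\bv$ have the same support $S$, and
$\rho_z^k$ is constant on $S$. By~\eqref{eq:torsion}, $\rho_z^N$ has a
constant value $\theta\ne0$ on $S$.

Now take $k=1+jN$ with $j\ge0$. The function $\rho_z^k=\theta^j\rho_z$ is
not constant, because $\bu,\bv$ are independent. So $\bu^k,\bv^k$ are
independent, and (iii) gives
\[
  0=\sum_{z\in S}(u_z^N\rho_z)^{1+jN}
   =\theta^j\sum_B\Bigl(c_B\sum_{z\in B}\rho_z\Bigr)(c_B^N)^j
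  \qquad(j\ge0).
\]
Here $B$ runs over the level sets of $u_z^N$ in $S$, and $c_B\ne0$ is the
value of $u_z^N$ on $B$. The numbers $c_B^N$ are distinct, since
$u_z^{N^2}=u_w^{N^2}$ implies $u_z^N=u_w^N$ by~\eqref{eq:torsion}. The
equations therefore form a nonsingular Vandermonde system, and
$\sum_{z\in B}\rho_z=0$ for every $B$.
\end{proof}

For real weights one may take $N=2$. In that case $\BO(\cF)$ says just
that any two rows of a generated function are dependent or orthogonal.

\section{Testing the identity on small instances}
\label{sec:small}

A \emph{violation} consists of an instance $I$ with $k\ge2$ retained
variables, row indices $\bx,\by\in D^{k-1}$ and elements $a,b\in D$ such
that the rows $\bu=F_I^{[k]}(\bx,*)$ and $\bv=F_I^{[k]}(\by,*)$ satisfy
\begin{equation}\label{eq:violation}
  P(I):=(u_av_b-u_bv_a)\,\langle\bu,\bv\rangle_N\ne0.
\end{equation}
Two rows are independent exactly when one of their $2\times2$ minors is
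nonzero. By Theorem~\ref{thm:row}, $\BO(\cF)$ thus fails exactly when
there is a violation.

\subsection{Bounding a smallest violation}

Put $Q=q^{N+2}$, and let $r\ge1$ be an upper bound on the arities in
$\cF$.

\begin{theorem}[Small violations]\label{thm:small}
If there is a violation, then there is one with at most $q^2+1$ retained
variables and at most $Q$ hidden variables, in which each constraint
occurs fewer than $Q^r$ times.
\end{theorem}

\begin{proof}
The \emph{size} of an instance is its number of variables plus its number
of constraints, counted with multiplicity. Choose a violation whose
instance $I$ has the least size. We show that it meets all three bounds.

\emph{Retained variables.} If $k-1>q^2$, there are positions $i\ne j$ with
$(x_i,y_i)=(x_j,y_j)$. Merging the $i$th and $j$th retained variables
gives a smaller instance that still has $\bu$ and $\bv$ as rows. This
contradicts minimality.

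From now on fix $\bx,\by,a,b$ and the set $X$ of the $k$ retained
variables. Then~\eqref{eq:violation} defines $P(J)$ for every instance $J$
with these retained variables, and $P(J)=0$ whenever $J$ is smaller than
$I$.

The number $P(J)$ is a fixed linear combination of products of $N+2$
values of $F_J^{[k]}$. Each such product expands into a sum over $N+2$
assignments $\sigma_1,\ldots,\sigma_{N+2}:V(J)\to D$ with prescribed values
on $X$. We regard these as a single map $\sigma:V(J)\to E$, where
$E=D^{N+2}$ has $Q$ elements. For a constraint $c$, let $\hat c(\sigma)$
be the product of its values under $\sigma_1,\ldots,\sigma_{N+2}$. Then
\begin{equation}\label{eq:expand}
  P(J)=\sum_{\sigma:V(J)\to E}\gamma(\sigma|_X)\prod_{c\in J}\hat c(\sigma),
\end{equation}
where the product respects multiplicities and the coefficient function
$\gamma:E^X\to\mathbb Z$ does not depend on $J$.

\emph{Hidden variables.} Suppose $I$ has more than $Q$ hidden variables.
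Then every $\sigma:V(I)\to E$ takes equal values on some pair of them. For
a set $A$ of pairs of distinct hidden variables, let $I/A$ be the instance
obtained by merging the two variables of each pair in $A$. The terms
of~\eqref{eq:expand} for $I$ in which $\sigma$ is constant on every pair
in $A$ add up to $P(I/A)$. Inclusion--exclusion gives
\[
  P(I)=\sum_{A\ne\varnothing}(-1)^{|A|+1}P(I/A).
\]
Each $I/A$ is smaller than $I$, so $P(I)=0$, a contradiction.

\emph{Repeated constraints.} Let $c$ be a constraint of $I$. Since
$\hat c(\sigma)$ depends on at most $r$ values of $\sigma$, the function
$\hat c$ takes some number $s\le Q^r$ of distinct values. The monic
polynomial with these $s$ roots gives an identity of functions
\begin{equation}\label{eq:reduce}
  \hat c^{\,s}=\sum_{i=0}^{s-1}\lambda_i\,\hat c^{\,i}
\end{equation}
with constant coefficients $\lambda_i$. Suppose $c$ occurs at least $s$
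times. Substituting~\eqref{eq:reduce} in~\eqref{eq:expand} gives
$P(I)=\sum_{i<s}\lambda_iP(I_i)$, where $I_i$ has the same variables as
$I$ and $s-i$ fewer copies of $c$. Each $I_i$ is smaller than $I$, so once
more $P(I)=0$, a contradiction.
\end{proof}

\subsection{The decision procedure}

Up to renaming variables, only finitely many instances meet the bounds of
Theorem~\ref{thm:small}. Hence the following algorithm terminates and
decides $\BO(\cF)$.
\begin{enumerate}
\item Compute $N$, $Q$ and $r$.
\item List all instances $I$ with $k$ retained variables,
$2\le k\le q^2+1$, that have at most $Q$ hidden variables and contain
each constraint fewer than $Q^r$ times.
\item Compute each $F_I^{[k]}$ exactly. Accept if every pair of rows of
each of these functions satisfies~\eqref{eq:identity}, and reject
otherwise.
\end{enumerate}

\section{From the row identity to the other conditions}
\label{sec:structure}

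Throughout this section we assume $\BO(\cF)$. A \emph{generated support}
is a relation $\Phi_F$ with $F\in W_\cF$. By Lemma~\ref{lem:closure}, the
generated supports include every $D^k$ and are closed under finite
intersections and substitutions.

\subsection{Row equivalence and projections as supports}

\begin{lemma}\label{lem:supports}
Let $F\in W_\cF$ have arity at least two.
\begin{enumerate}
\item[(a)] The relation $\Omega_F$ is a generated support.
\item[(b)] The projection of $\Phi_F$ onto any nonempty set of coordinates
is a generated support.
\item[(c)] If $a,c\in D$ and $(\bx,a),(\bx,c),(\by,c)\in\Phi_F$, then
$(\by,a)\in\Phi_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:positive} to the $N$th powers of the nonzero values
of $F$. This gives a positive multiple $m$ of $N$ such that $F(\ba)^m$ has
positive real part for all $\ba\in\Phi_F$. By Lemma~\ref{lem:closure}, the
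function
\[
  C(\bx,\by)=\sum_{z\in D}F(\bx,z)^{m-1}F(\by,z)
\]
is generated. Its value is $\langle\bu,\bv\rangle_m$, where $\bu,\bv$ are
the rows indexed by $\bx,\by$. This is zero if either row is zero. It is
also zero if the rows are independent, by Theorem~\ref{thm:row}(ii). In
the remaining case $\bv=\lambda\bu\ne0$, and the value is
$\lambda\sum_z u_z^m$, which is nonzero by the choice of $m$. Hence
$\Phi_C=\Omega_F$, which proves (a).

In particular, $C(\bx,\bx)\ne0$ exactly when the row indexed by $\bx$ is
nonzero. So deleting the last coordinate of $\Phi_F$ yields a generated
support. Permuting coordinates and repeating proves (b).

Part (c) says that rows with intersecting supports have equal supports.
This is clear for dependent rows, and is part of $(*)$ for independent
ones.
\end{proof}

\subsection{Choosing a Mal'tsev operation}

\begin{lemma}\label{lem:maltsev}
Some Mal'tsev operation preserves every generated support.
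\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of operations $D^3\to D$ that preserve every
generated support. It contains the projections $\pi_1(x,y,z)=x$ and
$\pi_3(x,y,z)=z$. Identify each operation with its table of values, so
that $\Gamma$ is a relation with coordinates indexed by $D^3$. For a
generated support $R$ and $\bu,\bv,\bw\in R$, the set
$\{\varphi:\varphi(\bu,\bv,\bw)\in R\}$ is obtained from $R$ by the
substitution $i\mapsto(u_i,v_i,w_i)$. The relation $\Gamma$ is the
intersection of all these sets. Only finitely many of them are distinct,
so $\Gamma$ is itself a generated support.

Consider the $\varphi\in\Gamma$ with $\varphi(x,x,y)=y$ for all $x,y$; one
of them is $\pi_3$. Choose such a $\varphi$ for which $\varphi(x,y,y)=x$
holds on as many pairs $(x,y)$ as possible. Suppose that
$c:=\varphi(a,b,b)\ne a$ for some $a,b$. Let $T$ consist of all triples
$(x,x,y)$ and of those triples $(x,y,y)$ with $\varphi(x,y,y)=x$. Since
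$\varphi(a,a,a)=a$, we have $a\ne b$, and so $(a,b,b)\notin T$.

The operation $\varphi'(x,y,z)=\varphi(x,y,y)$ also lies in $\Gamma$. It
agrees with $\pi_1$ on $T$, because $\varphi'(x,x,y)=\varphi(x,x,x)=x$ and
$\varphi'(x,y,y)=\varphi(x,y,y)$. Project $\Gamma$ onto the coordinates in
$T$, followed by the coordinate $(a,b,b)$. The operations $\pi_1$,
$\varphi'$ and $\varphi$ give the three tuples
\[
  (\pi_1|_T,\,a),\qquad(\pi_1|_T,\,c),\qquad(\varphi|_T,\,c).
\]
By Lemma~\ref{lem:supports}(b) and (c), the projection also contains
$(\varphi|_T,a)$. Thus some $\psi\in\Gamma$ agrees with $\varphi$ on $T$
and has $\psi(a,b,b)=a$. This contradicts the choice of $\varphi$, so
$\varphi$ is Mal'tsev.
\end{proof}

\subsection{Type Partition and the proof of Theorem~\ref{thm:main}}

Let $\varphi$ be the operation of Lemma~\ref{lem:maltsev}. By
Lemma~\ref{lem:supports}(a) it also preserves every $\Omega_F$, so
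$\Mal(\cF)$ holds.

For $\TP(\cF)$, fix $F\in W_\cF$ of arity at least two and a prefix length
$\ell$. Let $U(\bal)$ be the union of the classes $S_j$ with $j$ in the
type of $\bal\in D^\ell$. The relation $\{(\bal,\by):\by\in U(\bal)\}$ is
a projection of $\Omega_F$, so $\varphi$ preserves it. Suppose
$\by\in U(\bal)\cap U(\bbe)$, and let $\by'\in U(\bal)$. Applying
$\varphi$ to $(\bal,\by')$, $(\bal,\by)$ and $(\bbe,\by)$ gives
$(\bbe,\by')$. Hence $U(\bal)\subseteq U(\bbe)$, and by symmetry
$U(\bal)=U(\bbe)$. The classes $S_j$ are nonempty and disjoint, so two
types that meet are equal.

Thus $\BO(\cF)$ implies $\CC(\cF)$, and the converse is part of the
definition. The algorithm of Section~\ref{sec:small} therefore decides
$\CC(\cF)$. This proves Theorem~\ref{thm:main}.\qed

\section{Degrees divisible by \texorpdfstring{$d$}{d}}
\label{sec:degree}

The \emph{degree} of a variable is the number of positions it occupies in
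all the constraints, counted with multiplicity. Let $W_\cF^d$ be the set
of functions generated by instances whose degrees are all divisible by
$d$. The conditions $\BO^d(\cF)$ and $\CC^d(\cF)$ are defined with
$W_\cF^d$ in place of $W_\cF$.

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
In the constructions of Lemma~\ref{lem:closure}, every new degree is a
possibly empty sum of old degrees. So that lemma holds for $W_\cF^d$.
Sections~\ref{sec:identity} and~\ref{sec:structure} use only that lemma
and the fact that generated functions are $K$-valued. They therefore give
Theorem~\ref{thm:row} for $W_\cF^d$, and the equivalence of $\CC^d(\cF)$
with $\BO^d(\cF)$.

In the proof of Theorem~\ref{thm:small}, take a smallest violation among
the instances with degrees divisible by $d$. Merging variables adds their
degrees, so the first two bounds are unchanged. In the last step, apply
\eqref{eq:reduce} to $\hat c^{\,d}$ in place of $\hat c$. Copies of $c$
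are then deleted in multiples of $d$, which preserves the restriction, and
each constraint occurs fewer than $dQ^r$ times. Testing the finitely many
restricted instances within these bounds decides $\BO^d(\cF)$.
\end{proof}

\section*{AI methodology statement}

The arguments and the text were produced by an AI model, with the debts
recorded in the introduction. The proofs have not been checked in a proof
assistant.

\begin{thebibliography}{99}

\bibitem{CC}
J.-Y. Cai and X. Chen.
Complexity of counting CSP with complex weights.
\emph{J. ACM} 64(3), Article 19, 2017. arXiv:1111.2384.

\bibitem{CCL}
J.-Y. Cai, X. Chen, and P. Lu.
Nonnegative weighted \#CSP: An effective complexity dichotomy.
\emph{SIAM J. Comput.} 45(6):2177--2198, 2016.

\bibitem{CG}
J.-Y. Cai and A. Govorov.
On a theorem of Lov\'asz that $\hom(\cdot,H)$ determines the isomorphism
type of $H$. In \emph{ITCS 2020}. arXiv:1909.03693.

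\bibitem{Cohen}
H. Cohen.
\emph{A Course in Computational Algebraic Number Theory}.
Springer, 1993.

\bibitem{DR}
M. Dyer and D. Richerby.
An effective dichotomy for the counting constraint satisfaction problem.
\emph{SIAM J. Comput.} 42(3):1245--1274, 2013.

\bibitem{Geiger}
D. Geiger.
Closed systems of functions and predicates.
\emph{Pacific J. Math.} 27:95--100, 1968.

\bibitem{Lin}
J. Lin.
On the complexity of $\#\mathrm{CSP}^d$. In \emph{ITCS 2021}.

\bibitem{LM}
C. Liu and B. Meng.
From block orthogonality to decidability in complex-weighted counting CSP.
arXiv:2608.14845, 2026.

\bibitem{Lovasz}
L. Lov\'asz.
Operations with structures.
\emph{Acta Math. Acad. Sci. Hungar.} 18:321--328, 1967.

\bibitem{Schrijver}
A. Schrijver.
Graph invariants in the spin model.
\emph{J. Combin. Theory Ser. B} 99(2):502--511, 2009.

\bibitem{Young}
B. Young.
Equality on all \#CSP instances yields constraint function isomorphism via
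interpolation and intertwiners. arXiv:2211.13688.

\end{thebibliography}

\end{document}
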